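# Long-range ordered inter-ladder vortex states in an optical lattice clock with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled pair of synthetic flux ladders for which Zhou *et al.* [arXiv:1707.02379] reported an interaction-induced vortex state in simulations of up to 32 sites. We prove that this Hamiltonian has gapped vortex states with long-range order of the inter-ladder current in the thermodynamic limit. They occur at small hopping, near a resonance between the clock drive and the spin-exchange interaction, and for an interaction anisotropy that opposite nuclear spins provide. Every site then carries a spontaneous current around its orbital-spin plaquette. For weak driving, the circulation is staggered for flux below π/2 and uniform above it, and we obtain the asymptotically exact phase boundary and current amplitude. For finite driving, we give an explicit sufficient condition for the staggered state. At resonance and weak driving, this state also reverses the chiral edge current.

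## I. Introduction

A clock laser that couples the two long-lived orbitals of an alkaline-earth-like atom generates spin-orbit coupling with little heating [1,2]. If the orbitals are read as sites of a synthetic dimension, each nuclear spin state forms a two-leg ladder threaded by flux. Zhou, Pan, Yi, Chen and Jia observed that the inter-orbital spin exchange couples these ladders [3]. Using the density matrix renormalization group (DMRG), they reported a "Vortex II" state with a spin-density wave and currents between the ladders. Their calculation leaves open whether such currents can order in an infinite chain.

Spontaneous currents have a long history, going back to Halperin and Rice [4]. In fermionic ladders they have been found by bosonization and DMRG [5,6], and most recently by a one-loop renormalization group analysis of SU(N) ladders [7]. At strong coupling, Pujari and Henley obtained pseudospin models from plaquettes with current-carrying doublets [8]. Spin-current order near a singlet-triplet crossing is discussed for excitonic magnets [9]. It also appears in a spin ladder with four-spin exchange, where it is described by an effective XY chain [10]. We use the same doublet picture. These treatments of ladders rely on numerics or on an effective theory whose remainder is not controlled.

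In this work, we prove that the full fermionic Hamiltonian of Ref. [3] has long-range order of the inter-ladder current, together with a gap that is uniform in the system size. For weak driving, the proof covers the whole ordered interval of the effective model and the Meissner state on both sides of it. Our parameter region differs from the spin-isotropic line simulated in Ref. [3], for a reason explained below.

Section II defines the model and its currents, and Sec. III treats two decoupled limits. The results are stated in Sec. IV and proved in Sec. V. Sections VI and VII contain the detection scheme and the conclusion.

## II. Model and Hamiltonian

We use the tight-binding Hamiltonian of Ref. [3], write $V=V_{\rm ex}$, and move the flux $\phi\in[0,\pi]$ to the legs:

$$H=t\sum_j\mathcal T_j+\sum_jH_j ,\tag{1}$$

$$\mathcal T_j=-\sum_\sigma\big(e^{-i\phi/2}c^\dagger_{j+1,g\sigma}c_{jg\sigma}+e^{i\phi/2}c^\dagger_{j+1,e\sigma}c_{je\sigma}+{\rm H.c.}\big),$$

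$$H_j=\frac\Omega2\sum_\sigma(c^\dagger_{g\sigma}c_{e\sigma}+{\rm H.c.})+U(n_{g\uparrow}n_{e\downarrow}+n_{g\downarrow}n_{e\uparrow})+U_0\sum_\sigma n_{g\sigma}n_{e\sigma}+V(c^\dagger_{g\uparrow}c^\dagger_{e\downarrow}c_{e\uparrow}c_{g\downarrow}+{\rm H.c.}).$$

The site index is suppressed in on-site operators. The ring has even length $L$, antiperiodic boundary conditions and $N=2L$ atoms. A Jordan-Wigner transformation then gives a translation-invariant chain with 16 states per site. The Hamiltonian conserves $N$, the total spin component $S^z$, and the spin flip $F=\prod_jF_j$, which exchanges $\uparrow$ and $\downarrow$.

The currents follow from the continuity equation. Define

$$I_j=-iV(c^\dagger_{g\uparrow}c^\dagger_{e\downarrow}c_{e\uparrow}c_{g\downarrow}-{\rm H.c.}),\qquad R_{j\sigma}=\frac{i\Omega}2(c^\dagger_{g\sigma}c_{e\sigma}-{\rm H.c.}).\tag{2}$$

Then $i[H_j,n_{g\uparrow}]=I_j-R_{j\uparrow}$ and $i[H_j,n_{e\downarrow}]=I_j+R_{j\downarrow}$. Thus $R_{j\sigma}$ is the rung current, and $I_j$ is the current between the ladders. When $I_j=R_{j\uparrow}=-R_{j\downarrow}$, atoms circulate around the plaquette $g{\downarrow}\to g{\uparrow}\to e{\uparrow}\to e{\downarrow}\to g{\downarrow}$.

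Reference [3] uses instead $i(c^\dagger_{\alpha\downarrow}c_{\alpha\uparrow}-{\rm H.c.})=2S^y_{j\alpha}$. This is a spin component, and its expectation value vanishes in every eigenstate of $S^z$. That work also sets $U_0=U+V$, where $H$ is SU(2) invariant. There both the spin density and $I_j=-2V(\mathbf S_{jg}\times\mathbf S_{je})^z$ are components of vectors. Suppose a singlet ground state $\Psi$ had long-range order in either one, and let $O$ be the corresponding spatial average. Then $O\Psi$ would be a triplet of nonvanishing norm, with excitation energy proportional to $\langle[O,[H,O]]\rangle=O(1/L)$ [11]. On that line, a singlet with a spin gap therefore has neither order.

We take $U_0>U+V$, and the excess may be arbitrarily small. This case arises naturally. The Rabi frequency of a $\pi$-polarized clock laser is proportional to the nuclear spin projection [12], so it has opposite signs for opposite projections. The substitution $c_{e\downarrow}\to-c_{e\downarrow}$ restores Eq. (1) and reverses the exchange term. Spin-isotropic collisions then give

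$$U_0=U-V,\tag{3}$$

which exceeds $U+V$ whenever $V<0$.

## III. Phases and currents in the decoupled cases

Without interactions, the bands are $-2t\cos q\cos(\phi/2)\pm[4t^2\sin^2q\sin^2(\phi/2)+\Omega^2/4]^{1/2}$. For $t<\Omega/4$, the half-filled ground state is a unique band insulator with no rung currents. This is the Meissner state. All vortex states below lie in this range of $t$, so they are induced by the interactions.

Now set $t=0$ and take $V<0$. Define

$$\tan\theta=\frac{\Omega}{2|V|},\qquad U_*=\frac{\Omega^2}{2V}-V,\qquad \Delta=U_0-U_*-2V .\tag{4}$$

Let $|p\rangle=(c^\dagger_{g\uparrow}c^\dagger_{g\downarrow}+c^\dagger_{e\uparrow}c^\dagger_{e\downarrow})|0\rangle/\sqrt2$ and $|\pm\rangle=(c^\dagger_{g\uparrow}c^\dagger_{e\downarrow}\pm c^\dagger_{g\downarrow}c^\dagger_{e\uparrow})|0\rangle/\sqrt2$. The state $|+\rangle$ has energy $U+V$. On $\{|p\rangle,|-\rangle\}$, the operator $H_j$ has diagonal entries $0$ and $U-V$, and off-diagonal entry $\Omega$. At the resonance $U=U_*$, that is $2V(U+V)=\Omega^2$, the two states

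$$|S\rangle=\cos\theta\,|p\rangle-\sin\theta\,|-\rangle,\qquad |T\rangle=|+\rangle$$

have the same energy $U_*+V=-\Omega\tan\theta$.

Put $h_j=H_j|_{U=U_*}-\tfrac12(U_*+U_0)(n_j-2)-(U_*+V)$. It annihilates this doublet, and its other 14 eigenvalues are:

| States | Eigenvalue of $h_j$ |
|---|---|
| other two singlet pairs | $\Omega\tan\theta$ and $\Omega(\tan\theta+\cot\theta)$ |
| spin-polarized pairs | $U_0-U_*-V$ |
| $n_j=1,3$ | $(\Delta\pm\Omega)/2$ |
| $n_j=0,4$ | $\Delta-\Omega\tan\theta$ |

They are all positive under our standing assumptions,

$$V<0,\qquad U_0>U_*+V,\qquad 0<\Omega<\min(2|V|,\Delta).\tag{5}$$

Let $X_j,Y_j,Z_j$ be the Pauli matrices in the basis $(|T\rangle,|S\rangle)$, and let $P_j$ project on the doublet. There $F_j=Z_j$. Since $\langle T|I_j|-\rangle=iV$ and $\langle T|R_{j\uparrow}|p\rangle=i\Omega/2$, we find

$$P_jI_jP_j=P_jR_{j\uparrow}P_j=-P_jR_{j\downarrow}P_j=-\frac\Omega2\cos\theta\;Y_j .\tag{6}$$

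The eigenstates of $Y_j$ are thus a vortex and an antivortex on the plaquette. For small $\theta$, their current approaches $\|R_{j\sigma}\|=\Omega/2$, the largest value a rung can carry.

## IV. Impact of interactions on the Meissner state

Hopping couples neighboring vortices on the energy scale $\kappa=t^2/\Delta$. We set $U=U_*+\delta$ with $\delta=O(\kappa)$, and abbreviate

$$\mathsf c=\cos\tfrac\phi2,\quad \mathsf s=\sin\tfrac\phi2,\quad \rho=\sin2\theta,\quad \omega=\frac\Omega\Delta,\quad \Gamma=\frac{1+\rho\omega}{1-\omega^2}.$$

In the basis $a=(c_g-c_e)/\sqrt2$, $b=(c_g+c_e)/\sqrt2$, the doublet is

$$|S\rangle=(u\,a^\dagger_\uparrow a^\dagger_\downarrow+v\,b^\dagger_\uparrow b^\dagger_\downarrow)|0\rangle,\qquad |T\rangle=\tfrac1{\sqrt2}(a^\dagger_\uparrow b^\dagger_\downarrow+a^\dagger_\downarrow b^\dagger_\uparrow)|0\rangle,$$

with $u,v=(\cos\theta\pm\sin\theta)/\sqrt2$.

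An up-spin atom hops from site 1 to site 2 through $\mathsf c(a_2^\dagger a_1+b_2^\dagger b_1)-i\mathsf s(a_2^\dagger b_1+b_2^\dagger a_1)$. Afterwards site 2 holds $a^\dagger_\uparrow b^\dagger_\uparrow$, and each site holds one down-spin atom. Label the resulting states by the modes of those two atoms. Up to a common sign, the amplitudes are:

| | $aa$ | $ab$ | $ba$ | $bb$ |
|---|---|---|---|---|
| energy/$\Delta$ | $1-\omega$ | $1$ | $1$ | $1+\omega$ |
| $SS$ | $i\mathsf su^2$ | $\mathsf cuv$ | $-\mathsf cuv$ | $-i\mathsf sv^2$ |
| $TT$ | $-i\mathsf s/2$ | $\mathsf c/2$ | $-\mathsf c/2$ | $i\mathsf s/2$ |
| $ST$ | $-\mathsf cu/\sqrt2$ | $i\mathsf su/\sqrt2$ | $i\mathsf sv/\sqrt2$ | $-\mathsf cv/\sqrt2$ |
| $TS$ | $\mathsf cu/\sqrt2$ | $i\mathsf sv/\sqrt2$ | $i\mathsf su/\sqrt2$ | $\mathsf cv/\sqrt2$ |

The down-spin hop cancels the matrix elements that change $Z_1Z_2$ and doubles the others. The reverse hop doubles them again. In units of $\kappa$, the second-order matrix elements are therefore

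$$
\begin{aligned}
k_{SS,SS}&=-2\mathsf c^2(1-\rho^2)-2\mathsf s^2\,\frac{1+\rho^2+2\rho\omega}{1-\omega^2},\\
k_{TT,TT}&=-2\mathsf c^2-\frac{2\mathsf s^2}{1-\omega^2},\\
k_{ST,ST}&=k_{TS,TS}=-2\mathsf c^2\Gamma-2\mathsf s^2,\\
k_{ST,TS}&=2\mathsf c^2\Gamma-2\mathsf s^2\cos2\theta,\\
k_{SS,TT}&=2\mathsf s^2\Gamma-2\mathsf c^2\cos2\theta .
\end{aligned}
$$

The detuning adds $\delta(|T\rangle\langle T|+\sin^2\theta\,|S\rangle\langle S|)$ on each site. Up to a constant, the bond operator is

$$k_j=J_xX_jX_{j+1}+J_yY_jY_{j+1}+J_zZ_jZ_{j+1}+\tfrac12J_0(Z_j+Z_{j+1}),\tag{7}$$

with

$$
\begin{aligned}
J_x&=\Gamma-\cos2\theta,\qquad J_y=(\Gamma+\cos2\theta)\cos\phi,\\
J_z&=\frac{(\rho^2+2\rho\omega+2\omega^2)\cos\phi-\rho^2\omega^2\mathsf c^2}{2(1-\omega^2)},\\
J_0&=\frac{\delta\cos^2\theta}{2\kappa}+\mathsf s^2\frac{\rho^2+2\rho\omega}{1-\omega^2}-\mathsf c^2\rho^2 .
\end{aligned}\tag{8}
$$

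The following results concern the full Hamiltonian (1). Let $\varsigma=-\operatorname{sgn}\cos\phi$. We say that $H$ has *vortex order of amplitude $I_0$, to accuracy $\zeta$*, if two properties hold for all large $L$ divisible by a fixed integer.

1. The two lowest states have $F=\pm1$. Their splitting is $O(1/L)$, and a gap independent of $L$ separates them from all other states.
2. In both states, for all sites farther apart than a fixed distance,

$$\big|\langle I_iI_j\rangle-\varsigma^{\,i-j}I_0^2\big|\le\zeta I_0^2 .\tag{9}$$

The same bound is required when either factor is replaced by $R_\uparrow$ or $-R_\downarrow$.

**Theorem 1 (weak drive).** *Fix $\phi\ne\pi/2$, a real number $\lambda\neq\pm1$, and $\zeta>0$. Let*

$$\delta=\lambda\delta_c,\qquad \delta_c=\frac{4t^2|\cos\phi|}{\Delta}.\tag{10}$$

*There is $\theta_0>0$ such that, whenever (5) holds and $\theta<\theta_0$, the following is true for all sufficiently small $t>0$.*

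*(i) If $|\lambda|<1$, then $H$ has vortex order, to accuracy $\zeta$, of amplitude*

$$I_0=\frac\Omega2(1-\lambda^2)^{1/8}.\tag{11}$$

*(ii) If $|\lambda|>1$, then $H$ has a unique gapped ground state on the same kind of rings. Its correlations decay exponentially, and $\langle I_j\rangle=\langle R_{j\sigma}\rangle=0$.*

The phase boundary is therefore $|U-U_*|=\delta_c$ in this limit. Inside it, vortices and antivortices alternate for $\phi<\pi/2$. For $\phi>\pi/2$, all plaquettes circulate in the same spontaneously chosen sense.

**Theorem 2 (finite drive).** *Assume (5) and*

$$\cos\phi>\frac{\Gamma-\cos2\theta}{\Gamma+\cos2\theta}.\tag{12}$$

*For each $\zeta>0$ there is $\varepsilon_0>0$ with the following property. If $t>0$ is sufficiently small and $\delta$ is chosen so that*

$$\Big|\,|J_0|-2\sqrt{(J_x+J_z)(J_y+J_z)}\,\Big|<\varepsilon_0,$$

*then $H$ has staggered vortex order, to accuracy $\zeta$, of amplitude*

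$$I_0=\frac\Omega2\cos\theta\,\sqrt{\frac{J_y-J_x}{J_y+J_z}} .\tag{13}$$

Condition (12) says that $J_y>J_x$. It implies $\cos\phi>0$ and hence $J_x+J_z>0$, because then $J_x\ge\rho\omega/(1-\omega^2)$ and $J_z\ge-\rho^2\omega^2/[2(1-\omega^2)]$.

Both theorems also hold along the line (3), where $\Delta=3|V|$. The accompanying shift of $U_0$ by $\delta$ is a term of order $t^2$ that vanishes on the doublet. For example, on this line $\Omega=|V|/3$ and $\phi=\pi/4$ satisfy (12), and Eq. (13) gives $I_0\approx0.93\,\Omega/2$.

## V. Stability of the vortex states

The proof must handle on-site energies that diverge in units of $\kappa$, as well as an effective chain that is not close to a classical one. We remove these two difficulties with finite-depth circuits. A duality then gives a gap, and the gap gives long-range order.

### A. Elimination of the hopping

We use a local Schrieffer-Wolff transformation [13]. For a Hermitian operator $M$ on an interval, let $\Pi$ be the product of the $P_j$ on that interval, and let $\bar\Pi=1-\Pi$. Let $G$ be the inverse of the interval's $\sum h_j$ on the range of $\bar\Pi$. The anti-Hermitian operator $\Sigma(M)=GM\Pi-\Pi MG$ satisfies

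$$M+\Big[\Sigma(M),\sum_jh_j\Big]=\Pi M\Pi+\bar\Pi M\bar\Pi .\tag{14}$$

First conjugate $H$ by the gates $e^{t\Sigma(\mathcal T_j)}$, applied on even and then on odd bonds. Since $\Pi\mathcal T_j\Pi=0$, the first-order term becomes $t\sum_j\bar\Pi\mathcal T_j\bar\Pi$.

The second-order term, including the detuning, is a sum $t^2\sum_jM_j$ of three-site operators. A product of operators from two different bonds changes the atom number on the outer sites, so it vanishes between doublet states. The terms from a single bond give $-\Pi\mathcal T_jG\mathcal T_j\Pi$. We may therefore arrange that $t^2\Pi M_j\Pi=\kappa k_j\Pi$.

Next conjugate by the gates $e^{t^2\Sigma(M_j)}$, arranged in four layers. Call the whole circuit $\mathcal U$. Each local term meets a bounded number of gates, so Taylor's theorem gives

$$\mathcal UH\mathcal U^\dagger=\sum_j\big[h_j+t\bar\Pi\mathcal T_j\bar\Pi+\kappa k_j\Pi+t^2\bar\Pi M_j\bar\Pi+r_j\big],\tag{15}$$

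up to a function of $N$. The $r_j$ have fixed range and norm $O(t^3)$. All terms conserve $F$ and $N$, and they are periodic with period four.

We now enlarge each site. Choose the 14 excited states of $h_j$ to be eigenstates of $F_j$ and $n_j$. Give each an auxiliary partner with the same $h_j$ and $n_j$ but opposite $F_j$. Extend the other terms of Eq. (15) by zero whenever a site in their support is in an auxiliary state. The auxiliary occupation of each site is then conserved, and the physical model is the sector where it vanishes.

The enlarged site is $\mathbb C^2\otimes\mathbb C^{15}$. Here $F_j=Z_j$ acts on the qubit, while $h_j$ and $n_j$ act on the second factor. Let $k_j$ act on the qubits, and write $k_j\Pi=k_j-\bar\Pi k_j\bar\Pi$.

Divide by $\kappa$ and set $\hat h_j=h_j/\kappa$. The terms sandwiched by $\bar\Pi$ have norm $O(1/t)$, while $\bar\Pi\le O(t^2)\sum\hat h_i$ on their support. For any nearest-neighbor, $F$-symmetric reference chain $K_*=\sum_jk_{*j}$, we thus obtain

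$$\mathcal H=\sum_j\hat h_j+K_*+\sum_j(w_j+w_j'),\qquad \pm w_j\le\varepsilon\sum_{|i-j|\le2}\hat h_i,\quad \|w'_j\|\le\varepsilon,\tag{16}$$

where $\varepsilon=\|k_j-k_{*j}\|+O(t)$. For small $t$ we also have $\hat h_j\ge1-P_j$.

In Secs. V B–V D we use only these properties. The constants $C,c$ there depend only on $K_*$, and in particular not on $\|\hat h_j\|$.

### B. Reference chains

If $\cos\phi>0$, conjugate every second qubit by $Z_j$. This replaces $Y_j$ by $\varsigma^jY_j$ and reverses $J_x$ and $J_y$. Consider

$$K_0=-\sum_j(a_yY_jY_{j+1}+a_xX_jX_{j+1}+a_zZ_j).$$

For Theorem 1, take $K_*=K_0$ with $a_y=2|\cos\phi|$, $a_x=0$ and $a_z=-\lambda a_y$. When $|\lambda|<1$, its order parameter is $m^2=\lim_{r\to\infty}\langle Y_0Y_r\rangle=(1-\lambda^2)^{1/4}$ [14].

For Theorem 2, take the chain (7) at its factorizing field $J_0^2=4(J_x+J_z)(J_y+J_z)$ [15]. After a shift, $k_{*j}$ has eigenvalues $0$, $0$, $2(J_x+J_y)$ and $2(J_x+J_y+2J_z)$. Its kernel is spanned by two product states $\psi_\pm\otimes\psi_\pm$ with $\langle Y\rangle=\pm m$, where $m^2=(J_y-J_x)/(J_y+J_z)$.

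As in Ref. [16], we compare this chain with a free one that has the same ground states. The projector $\pi_j$ on the two excited states is, up to a constant, the bond term of $K_0$ with

$$a_x+a_y=\tfrac12,\qquad a_x/a_y=1-m^2,\qquad a_z^2=4a_xa_y .$$

It is quadratic in Jordan-Wigner fermions and has eigenvalues $0,0,1,1$. Hence $\pi_j=D_j^\dagger D_j$ for a single fermion mode $D_j$. It follows that

$$k_{*j}=c_0\pi_j+D_j^\dagger E_jD_j,$$

where $c_0>0$ and $E_j\ge0$ is a two-site operator commuting with $F$. We absorb $c_0$ into $K_0$. For Theorem 1, set $E_j=0$.

Introduce the Majorana operators $\xi_j=(\prod_{i<j}Z_i)Y_j$ and $\chi_j=(\prod_{i<j}Z_i)X_j$. Then

$$K_0=-i\sum_j\chi_j(a_y\xi_{j+1}-a_z\xi_j+a_x\xi_{j-1}).$$

Its symbol $\epsilon(q)=a_ye^{iq}-a_z+a_xe^{-iq}$ has no zeros. The winding number is $n_w=1$ in the ordered cases and $n_w=0$ in Theorem 1(ii). In the latter case we may assume $a_z<0$, after conjugating by $\prod_jY_j$ if necessary.

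Write $\epsilon=|\epsilon|e^{i(n_wq+\vartheta(q))}$, with $\vartheta$ odd, periodic and analytic. Let $\mathsf g$ be the real antisymmetric matrix with symbol $i\vartheta$. Its entries decay exponentially. The rotation $e^{\mathsf g}$ of the $\xi$'s turns $K_0$ into a number-conserving model with dispersion $2|\epsilon(q)|$ for the modes $f_j=(\chi_j-i\xi_{j+n_w})/2$. Their occupation numbers are

$$\nu_j=f_j^\dagger f_j=\begin{cases}(1-Y_jY_{j+1})/2,&n_w=1,\\ (1+Z_j)/2,&n_w=0.\end{cases}$$

In the case of Theorem 2, each $D_j$ annihilates the ground state. It therefore becomes an exponentially decaying combination of the $f$'s, with no $f^\dagger$ component.

We approximate the rotation by a circuit, following the idea of Ref. [17]. Cut the line into blocks of length $\ell$, a multiple of four, and let $\mathsf g_0$ be the block-diagonal part of $\mathsf g$. The matrix $e^{-s\mathsf g_0}e^{s\mathsf g}$ is generated by $e^{-s\mathsf g_0}(\mathsf g-\mathsf g_0)e^{s\mathsf g_0}$, whose entries decay exponentially in the length of the shortest path through a cut. Deleting its entries between different windows of length $\ell$ centered on the cuts changes it by at most $Ce^{-c\ell}$ in norm.

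Thus $e^{\mathsf g}$ is within $Ce^{-c\ell}$ of a product of two block-diagonal rotations. These are implemented by a two-layer circuit $W$ of local, $F$-symmetric gates on the qubits. In particular, $W$ commutes with every $\hat h_j$.

Let $\gamma_0=\min|\epsilon|$. The function $(2|\epsilon|-\gamma_0)^{1/2}$ is analytic. Let $B_j$ be its convolution with the $f$'s, truncated at distance $\ell$. Let $\tilde D_j$ be the rotated $D_j$, truncated in the same way. Then

$$W^\dagger K_*W={\rm const}+\sum_j(\gamma_0\nu_j+p_j)+{\rm error},\qquad p_j=B_j^\dagger B_j+\tilde D_j^\dagger W^\dagger E_jW\tilde D_j .\tag{17}$$

The error has range $O(\ell)$ and norm at most $C\ell^2e^{-c\ell}$ per block. The Cauchy-Schwarz inequality gives

$$0\le p_j\le C\sum_{|r|\le\ell}e^{-c|r|}\nu_{j+r}.$$

Equation (17) is an identity between finite-range, $F$-symmetric interactions, so it also holds on long rings.

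For a block $\mathcal B$, define $A_{\mathcal B}=\sum_{j\in\mathcal B}(\hat h_j+\gamma_0\nu_j)$, and let $A=\sum_{\mathcal B}A_{\mathcal B}$. Below, $A^+_{\mathcal B}$ denotes the sum of these terms over a bounded neighborhood of $\mathcal B$, whose size in blocks does not depend on $\ell$. Dropping a constant, Eqs. (16) and (17) give

$$\mathcal H'=W^\dagger\mathcal HW=\sum_{\mathcal B}(A_{\mathcal B}+p_{\mathcal B}+y_{\mathcal B}+y'_{\mathcal B}),\tag{18}$$

$$0\le p_{\mathcal B}\le CA^+_{\mathcal B},\qquad \pm y_{\mathcal B}\le\eta A^+_{\mathcal B},\qquad \|y'_{\mathcal B}\|\le\eta,\qquad \eta=C(\ell^2e^{-c\ell}+\ell\varepsilon).$$

All terms act on a bounded number of blocks. We can make $\eta$ as small as we wish by taking first $\ell$ large and then $\varepsilon$ small.

### C. Spectral gap

We use Theorem 2 of Yarotsky [18], in the form given by the remark that follows it.

> Let $H_0$ be a translation-invariant, finite-range Hamiltonian on a ring, diagonal in a product basis. Suppose each of its terms has the local product vacuum as its unique zero-energy ground state, with gap at least one. Add translation-invariant, finite-range terms $\phi^{r}_x+\phi^{b}_x$. Assume that $\pm\sum_{x\in\Lambda}\phi^r_x\le\alpha_0H_0$ for every set $\Lambda$, with $\alpha_0<1$. If $\|\phi^b_x\|$ is below a threshold depending only on $\alpha_0$ and the range, then the ground state is unique, has a gap $\gamma$ independent of the size, and has exponentially decaying correlations in the thermodynamic limit.

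The terms of $H_0$ may be unbounded. The bound $\gamma$ produced by the cluster expansion in that proof also depends only on $\alpha_0$ and the range.

If $n_w=0$, then $A$ is a sum of on-site terms with a unique product vacuum. If $n_w=1$, we first apply the Kramers-Wannier map

$$Y_jY_{j+1}\mapsto\tau^z_j,\qquad Z_j\mapsto\tau^x_{j-1}\tau^x_j .$$

It identifies the sector $F=1$ with the sector $\prod_j\tau^z_j=1$ of a dual ring. It preserves locality and inequalities for local $F$-symmetric operators. On the dual ring, $A$ is again on-site with a unique product vacuum.

Treat each block as one site, and set

$$H_0=\Lambda_0A,\qquad \phi^r_{\mathcal B}=-(\Lambda_0-1)A_{\mathcal B}+p_{\mathcal B}+y_{\mathcal B},\qquad \phi^b_{\mathcal B}=y'_{\mathcal B},$$

with a large constant $\Lambda_0$. The local terms of $H_0$ are taken proportional to $A^+_{\mathcal B}$. For small $\eta$, every partial sum of the $\phi^r_{\mathcal B}$ lies between $-(\Lambda_0-\frac12)A$ and $CA$. The theorem therefore applies with $\alpha_0=1-1/(2\Lambda_0)$, and it gives a gap $\gamma$ that stays fixed as $\eta\to0$.

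The theorem also applies when the perturbation is multiplied by any number in $[0,1]$. By continuity, the ground state has the quantum numbers of the vacuum: $N=2L$ and, on the dual ring, $\prod_j\tau_j^z=1$. We obtain a unique gapped ground state $\Psi_+$, in the whole space if $n_w=0$ and in the sector $F=1$ if $n_w=1$. Call its energy $E_+$.

Let $n_b=L/\ell$. Equation (18) gives $\mathcal H'\ge A/2-\eta n_b$, and the vacuum as a trial state gives $E_+\le\eta n_b$. For large $L$, every state of energy at most $E_++\gamma$ therefore satisfies

$$\langle A\rangle\le5\eta n_b .\tag{19}$$

A nondegenerate eigenstate in this range is invariant under block translations, so $\langle A_{\mathcal B}\rangle\le5\eta$ for every block. Its auxiliary occupations are conserved and have expectation less than one. They are therefore zero, and the state is physical.

Now let $n_w=0$. The physical ground state is unique and gapped, and finite-depth circuits preserve the exponential decay of correlations. Since $I_j$ is odd under $F$, we have $\langle I_j\rangle=0$. Translation invariance makes the leg currents cancel in the continuity equation, so $\langle R_{j\sigma}\rangle=0$ as well.

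### D. Long-range order

Let $n_w=1$. The unitary $Y_j$ reverses $F$ and commutes with $N$ and with every $A_{\mathcal B}$. It fails to commute with only a bounded number of terms in Eq. (18). Hence, for $j\in\mathcal B$,

$$\pm(Y_j\mathcal H'Y_j-\mathcal H')\le C(A^+_{\mathcal B}+\eta).\tag{20}$$

The analogous bound for $Y_iY_j$ is a sum of two such terms, whatever the distance between $i$ and $j$.

*The sector $F=-1$.* By Eq. (20), the state $Y_j\Psi_+$ has energy at most $E_++C\eta$. Suppose this sector had two orthonormal eigenstates with energies at most $E_++\gamma/4$. By Eq. (19), there is a block where both have $\langle A^+_{\mathcal B}\rangle\le C\eta$. Applying $Y_j$ in that block would give two orthogonal states with $F=1$ and energy below $E_++\gamma/2$. Each would have weight greater than $1/2$ on $\Psi_+$, which is impossible.

So there is exactly one such eigenstate, $\Psi_-$, and Eq. (20) gives $|E_--E_+|\le C\eta$. It overlaps $Y_j\Psi_+$, so it has $N=2L$. It is physical by the argument after Eq. (19). All other levels lie at least $\gamma/8$ above both states.

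*Correlations.* The state $Y_iY_j\Psi_\pm$ lies in the same sector as $\Psi_\pm$, and its excess energy is at most $C\eta$. The gap then implies $|\langle Y_iY_j\rangle|^2\ge1-C\eta$. This correlation is real and equals one at $i=j$. When $j$ increases by one, it changes by at most $2\langle\nu_j\rangle^{1/2}\le C\sqrt\eta$. It cannot change sign, so

$$\langle Y_iY_j\rangle\ge1-C\eta\qquad\text{for all }i,j.\tag{21}$$

*Splitting.* Let $O=L^{-1}\sum_jY_j$. Equation (21) gives $\|O\Psi_\pm\|^2\ge1/2$, and locality gives $\|[O,[\mathcal H',O]]\|=O(1/L)$. Using $O\Psi_\pm$ as trial states [11], we find $|E_+-E_-|=O(1/L)$.

*Amplitude.* It remains to undo $W$. Write $W^\dagger Y_jW=O_jY_j$, where $O_j$ is an $F$-symmetric unitary supported within $2\ell$ of $j$. On states with no domain wall near $j$, the compression of $O_j$ is a number $m_j$. This number is $\ell$-periodic in $j$ and depends only on $W$.

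The probability of a domain wall near $i$ or $j$ is at most $C\eta$. Together with Eq. (21), this gives, at distances above $6\ell$,

$$|\langle W^\dagger Y_iY_jW\rangle-m_im_j|\le C\sqrt\eta .\tag{22}$$

Equation (22) also holds for $w_j=w'_j=0$, that is, for $K_*$ itself. In that case let $L\to\infty$, and then send $j\to\infty$ in steps of $\ell$. This shows that $|m_im_j-m^2|\le C\sqrt\eta$. In both low-lying states of $\mathcal H$ we conclude that

$$|\langle Y_iY_j\rangle-m^2|\le C\sqrt\eta\tag{23}$$

at all distances above $6\ell$.

### E. Physical currents

The circuit $\mathcal U$ changes a local operator by $O(t)$. Moreover $\langle1-P_j\rangle=O(t^2)$, because $\langle\hat h_j\rangle\le5\eta$. Restoring the staggering and using Eqs. (6) and (23), we get

$$\langle I_iI_j\rangle=\varsigma^{\,i-j}\frac{\Omega^2}4\cos^2\theta\,\big[m^2+O(\sqrt\eta)\big]+O(t).$$

The same holds for the rung currents. Given $\zeta$, choose $\ell$ and then $\varepsilon$ so that $\eta$ is small enough.

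For Theorem 1, note that $\Delta>|V|$, so $\omega\le2\tan\theta$. Equation (8) then gives $\|k_j-k_{*j}\|=O(\theta^2)$ up to a constant, uniformly in $U_0$. We choose $\theta_0$ small and then $t$ small. For Theorem 2, $\|k_j-k_{*j}\|\le\varepsilon_0$, and we choose $\varepsilon_0$ and $t$ small. This proves both theorems. ∎

## VI. Detection

By Eq. (6), the inter-ladder order is also visible in $R_{j\uparrow}-R_{j\downarrow}$. A fast $\pi/2$ clock pulse of suitable phase converts each rung current into a $g$-$e$ population imbalance. Spin- and site-resolved imaging then gives the correlations (9).

A second signature needs no spin resolution. Consider the chiral edge current $\mathcal J=-L^{-1}\langle\partial_\phi H\rangle$, in the setting of Theorem 1 with $\delta=0$. Conjugation by $\mathcal U$ turns $t\partial_\phi\mathcal T_j$ into

$$t\partial_\phi\mathcal T_j+t^2\Big[\sum_i\Sigma(\mathcal T_i),\partial_\phi\mathcal T_j\Big]+O(t^3).$$

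The first term changes the parity of $n_j$. Odd occupation has probability $O(\eta\kappa/\Delta)$, so this term contributes $O(\sqrt\eta\,\kappa)$. On the doublets, the second term equals $\kappa\,\partial_\phi k_j=\kappa[-2\sin\phi\,Y_jY_{j+1}+O(\theta^2)]$. Here $W=1$ and $\langle Y_jY_{j+1}\rangle=\varsigma+O(\eta)$. Taking $t\to0$ and then $\theta\to0$, we obtain

$$\frac{\mathcal J}{\kappa}\longrightarrow-2\sin\phi\;\operatorname{sgn}\cos\phi .$$

The non-interacting Meissner state has $\mathcal J\simeq+2t^2\sin\phi/\Omega$. The staggered vortex state thus reverses the edge current, and the uniform vortex state has the usual sign.

## VII. Conclusion

We have proved that the spin-exchange interaction in a spin-orbit coupled lattice clock produces gapped states with long-range ordered currents between the ladders. This establishes, in the thermodynamic limit, a current-ordered state of the kind proposed in Ref. [3]. The states break a discrete spin-flip symmetry, and the flux selects between staggered and uniform circulation. Their phase boundary and amplitude are given by Eqs. (10) and (11) at weak drive. Equations (12) and (13) give a sufficient condition and the amplitude at finite drive.

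The proof requires $U_0>U+V$ and sufficiently small hopping, and it gives no numerical threshold for $t$. It does not treat the critical points, the flux $\pi/2$, or the phase diagram on the line $U_0=U+V$. As in Ref. [3], intra-orbital interactions and Zeeman shifts are omitted.
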